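\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newenvironment{remark}{\noindent{\bf Remark:}}{\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}

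\title{Linearization and Conley indices\\ for arbitrary flows on flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a flow of automorphisms of a principal bundle with semi-simple structural
group be chain transitive on its compact base. We prove, with no further
assumption, that each Morse component in each flag bundle has an invariant open
neighborhood on which the flow is conjugate to the linear flow on the normal
bundle. Hence its Conley index is the Thom space of its unstable bundle.
Patr\~ao, San Martin and Seco had obtained this index for flows with a conformal
reduction. The conjugation is bi-H\"older along the fibers, and examples show
that no H\"older exponent serves for all flows. We also prove that the mod $2$
Morse equation has no remainder.
\end{abstract}

\section{Introduction}

This paper deals with the dynamics near the Morse components of a flow on a flag
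bundle, and with the Conley indices of these components.

The setting is that of Patr\~ao-San Martin-Seco \cite{pss}. We are given a
locally trivial principal bundle $Q\to X$ over a compact Hausdorff space. Its
structural group $G$ is connected, noncompact and semi-simple, with finite
center. A continuous flow $\phi_t$ of automorphisms of $Q$, in discrete or
continuous time, covers a chain transitive flow on $X$. It acts on every flag
bundle $\E_\Theta=Q\times_G\F_\Theta$. The basic examples are the flows induced
by a linear cocycle on projective and Grassmann bundles.

By \cite{bsm}, \cite{psm} and \cite{sms} there is a finest Morse decomposition of
$\E_\Theta$. It comes from an invariant reduction of $Q$ to the centralizer $Z_H$
of a split element $H$, and in each fiber a Morse component $\cM$ is a component
of the fixed point set of $\exp H$. The normal bundle of $\cM$ along the fibers is
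a sum $\cV=\cS\oplus\cU$ of a stable and an unstable bundle. In \cite{pss} the
flow is linearized around $\cM$, and the Conley index of $\cM$ is shown to be the
Thom space of $\cU$ (Theorem 7.4 there), provided that the flow has a
\emph{conformal reduction}. For a linear cocycle this means that its diagonal
blocks can be made conformal. A single periodic orbit with two eigenvalues of
different moduli in one block rules this out.

Two ways of removing the hypothesis were raised by Patr\~ao-Seco \cite{ps}. One is
to find a $Z_H$-equivariant linearization on the flag manifold. The other is to
show that the Morse components are always normally hyperbolic, which they state
as an open problem. They prove normal hyperbolicity when $X$ is a point, and then
the theorem of Pugh-Shub \cite{pugh} gives a linearization. For control flows, Da
Silva-Kawan showed that $\cS$ is uniformly contracted and $\cU$ uniformly expanded
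\cite{dk1}, and characterized by Morse spectra the components in which these rates
dominate the tangential ones \cite{dk2}. Both ways are closed in general, as we
check in Proposition \ref{prop:no}. Hartman-Grobman theorems for bundle maps (see
\cite{tang} for a H\"older version) do not apply directly either, since a
projection onto $\cM$ that commutes with the flow is not given in advance.

Nevertheless, every flow can be linearized. Our main result, Theorem
\ref{thm:lin}, conjugates the linear flow on the whole of $\cV$ to the flow on an
invariant open neighborhood of $\cM$. It needs neither a conformal reduction nor
a relation between normal and tangential rates. The conjugation and its inverse
are H\"older along the fibers. This is the right regularity: there is no exponent
valid for all flows on a given bundle, and a bi-Lipschitz conjugation may fail to
exist even when $X$ is a point (Proposition \ref{prop:sharp}).

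It follows that the Conley index of every Morse component is the Thom space of its
unstable bundle, also in discrete time (Theorem \ref{thm:index}). We then
determine the remainder in the Morse equation of \cite{pss}. With coefficients in
$\Z_2$ it vanishes, and the cohomology of $\E_\Theta$ is the direct sum of the
cohomological indices. For a field of coefficients, this splitting holds for all
flows exactly when the cellular coboundary of $\F_\Theta$ is zero (Theorem
\ref{thm:morse}).

The linearization is built as follows. In \cite{pss} a normal vector is lifted
linearly to the nilpotent algebras $\fn_H^\pm$ and then exponentiated. The
conformal reduction is what makes that lift commute with the flow. We use
nonlinear lifts instead, obtained by averaging along orbits. They are continuous
at the zero section because the flow contracts the whole of $\fn_H^-$, including
the isotropy directions. To prove injectivity we carry two points to a fundamental
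domain, where the lifts are Lipschitz. This use of fundamental domains is in the
spirit of the tubular families of Palis \cite{palis}.

\section{Preliminaries}

The time set $\T$ is $\Z$ or $\R$, and $dt$ is the counting or the Lebesgue
measure. The letter $C$ denotes positive constants that may change from line to
line.

\subsection{Flows on compact spaces}\label{sec:flows}

We refer to \cite{conley} and \cite{patrao} for the following facts about a flow
on a compact Hausdorff space $E$. The stable set $\st(\cM)$ of an invariant set
$\cM$ consists of the points whose $\omega$-limit set lies in $\cM$. Reversing
time gives the unstable set $\un(\cM)$. An attractor attracts one of its
neighborhoods uniformly, and has a basis of forward invariant neighborhoods. The
members of a Morse decomposition can be numbered $\cM_1,\ldots,\cM_k$ so that
there are attractors $\emptyset=E_0\subset\cdots\subset E_k=E$ with
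\begin{equation}\label{eq:filtration}
\cM_i=E_i\cap E_{i-1}^*,\qquad E_i\setminus E_{i-1}=\un(\cM_i),
\end{equation}
where $E_{i-1}^*$ is the complementary repeller. Intersecting a forward invariant
neighborhood of $E_i$ with a backward invariant neighborhood of $E_{i-1}^*$, we
see that $\cM_i$ has arbitrarily small \emph{neighborhoods without return}: an
orbit segment with both ends in such a neighborhood is contained in it.

In continuous time the Conley index $h(\cM)$ is the pointed homotopy type of
$N_1/N_0$, for any index pair $(N_1,N_0)$; see \cite{cz}. This is a compact pair
such that $\cl(N_1\setminus N_0)$ isolates $\cM$, the set $N_0$ is positively
invariant in $N_1$, and orbits leave $N_1$ only through $N_0$. In discrete time,
and for metrizable $E$, the index is the shift equivalence class of the homotopy
class of the map that $\phi_1$ induces on $N_1/N_0$; see \cite{fr}, \cite{szy}.
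Here one can use any filtration pair. This is a compact pair of closures of open
sets such that $\cl(N_1\setminus N_0)$ isolates $\cM$ and misses $\phi_1(N_0)$,
and $N_0$ is a neighborhood in $N_1$ of the points that $\phi_1$ does not send to
the interior of $N_1$.

The Thom space $T(\cU)$ of a vector bundle $\cU$ over a compact base is its
one-point compactification. Cohomology is \v{C}ech cohomology, which agrees with
sheaf cohomology on compact Hausdorff spaces.

\subsection{Flag manifolds}

The facts in this subsection can be found in \cite{dkv} and in Sections 2 and 3
of \cite{pss}. Fix a Cartan decomposition
$\mathfrak g=\mathfrak k\oplus\mathfrak s$, with maximal compact subgroup $K$ and
$K$-invariant Cartan norm $|\cdot|$. Fix also a maximal abelian subspace
$\mathfrak a\subset\mathfrak s$ and a chamber $\mathfrak a^+$, with simple roots
$\Sigma$ and Weyl group $\cW$. For $H\in\cl\,\mathfrak a^+$ let $Z_H$, $K_H$ and
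$\cW_H$ be its centralizers in $G$, $K$ and $\cW$, and put
\[
\Theta(H)=\{\alpha\in\Sigma:\alpha(H)=0\},\qquad
\fn_H^\pm=\sum_{\pm\alpha(H)>0}\mathfrak g_\alpha,\qquad N_H^\pm=\exp\fn_H^\pm .
\]
The group $Z_H$ normalizes $\fn_H^\pm$.

For $\Theta\subset\Sigma$ the flag manifold $\F_\Theta=G/P_\Theta$ has origin
$b_\Theta$. Choose $H_\Theta\in\cl\,\mathfrak a^+$ with $\Theta(H_\Theta)=\Theta$.
We embed $\F_\Theta$ in $\mathfrak s$ by $kb_\Theta\mapsto\Ad(k)H_\Theta$,
$k\in K$, and give it the induced $K$-invariant distance $d$. The components of
the fixed point set of $\exp(tH)$ are the submanifolds
\[
\fix_\Theta(H,w)=Z_Hwb_\Theta=K_Hwb_\Theta,\qquad
w\in\cW_H\backslash\cW/\cW_\Theta .
\]
If $m$ is a fixed point, then $\exp(\mp tH)y\to m$ as $t\to+\infty$ for every
$y\in N_H^\pm m$. So different fixed points lie in different $N_H^\pm$-orbits.

Let $N^+$ be the nilpotent group of all the positive roots. The Bruhat cells
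$N^+wb_\Theta$ form a CW decomposition of $\F_\Theta$ in which the closure of each
cell is a subcomplex. The incidence numbers are $0$ or $\pm2$; see \cite{rsm}.

\subsection{Morse components on flag bundles}

The following theorem is due to \cite{bsm}, \cite{psm} and \cite{sms}. It is part
of Theorem 4.1 of \cite{pss}.

\begin{theorem}\label{thm:known}
There are $H\in\cl\,\mathfrak a^+$ and a $\phi_t$-invariant $Z_H$-reduction
$Q_\phi$ of $Q$ such that, for every $\Theta$, the sets
\[
\cM_\Theta^w=Q_\phi\cdot\fix_\Theta(H,w),\qquad w\in\cW_H\backslash\cW/\cW_\Theta,
\]
form the finest Morse decomposition of $\E_\Theta$. The component $\cM_\Theta^1$
is an attractor. The bundle $Q_\phi$ has a $K_H$-reduction $R_\phi$, which need
not be invariant.
\end{theorem}

We fix $H$, $Q_\phi$ and $R_\phi$. Through $R_\phi$, a $K_H$-invariant norm or
distance on a typical fiber passes to every fiber of the associated bundle. We only
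measure distances between points that lie over the same point of $X$. A map $f$
covering the identity of $X$ is \emph{H\"older along the fibers}, with exponent
$\gamma$, if each point of its domain has a neighborhood in which
$d(f(\xi),f(\xi'))\le Cd(\xi,\xi')^\gamma$ for all such pairs.

The vector bundles $\cN^\pm=Q_\phi\times_{Z_H}\fn_H^\pm$ over $X$ carry linear
flows, again written $\phi_t$. They act on the fibers of $\E_\Theta$ by
$\exp(q\cdot Y)(q\cdot y)=q\cdot(\exp(Y)y)$, and
\begin{equation}\label{eq:action}
\phi_t(\exp(Y)\xi)=\exp(\phi_tY)\,\phi_t\xi .
\end{equation}
The next lemma is known (cf.\ \cite{pss}, Corollary 7.2). We include its short
proof.

\begin{lemma}\label{lem:contract}
There are $c\ge1$ and $\lambda>0$ such that
$|\phi_{\mp t}Y|\le ce^{-\lambda t}|Y|$ for $Y\in\cN^\pm$ and $t\ge0$.
\end{lemma}

\begin{proof}
The map $q\cdot Y\mapsto q\cdot\exp(Y)b_{\Theta(H)}$ is an open embedding of
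$\cN^-$ in $\E_{\Theta(H)}$. It commutes with the flows and takes the zero section
onto the attractor $\cM^1_{\Theta(H)}$. Hence, for some $t>0$, $\phi_t$ maps a
small disk bundle of $\cN^-$ into the one of half its radius. By linearity this
gives the estimate on $\cN^-$. The Killing form identifies $\cN^+$ isometrically
with the dual of $\cN^-$, and $\phi_{-t}$ on $\cN^+$ with the transpose of
$\phi_t$ on $\cN^-$. This gives the other estimate.
\end{proof}

\section{Neighborhoods of fixed point components}

In this section we work in the flag manifold. Fix $\Theta$ and $w$, and write
$F=\fix_\Theta(H,w)$. Denote by $Y\cdot m$ the value at $m$ of the vector field
induced by $Y\in\mathfrak g$. For $m\in F$ the isotropy algebra $\mathfrak g_m$
contains $H$, so it is $\mathrm{ad}(H)$-invariant. Therefore
\[
T_m\F_\Theta=V_m^-\oplus T_mF\oplus V_m^+,\qquad V_m^\pm=\fn_H^\pm\cdot m .
\]
The vector bundles $V^\pm\to F$ are $Z_H$-invariant, because
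$z(Y\cdot m)=\Ad(z)Y\cdot zm$.

Let $p_m$ be the orthogonal projection of $\fn_H^\pm$ with kernel
$\fn_H^\pm\cap\mathfrak g_m$. It is $K_H$-equivariant in $m$, and hence smooth in
$m$. Define
\[
s:V^\pm\to\fn_H^\pm,\qquad s(Y\cdot m)=p_mY .
\]
Thus $s(v)\cdot m=v$ for $v\in V_m^\pm$. This is the linear lift of \cite{pss}.
It commutes with $K_H$, but in general not with $Z_H$. For $v\in V^\pm_m$ and
$v'\in V^\pm_{m'}$ put
\[
|v|=|s(v)|,\qquad d(v,v')=d(m,m')+|s(v)-s(v')| .
\]
On $V^-\oplus V^+$ we use the sum of the two distances.

The next lemma says that the point $\exp(Y)\exp(U)m$ nearly determines the vector
$Y\cdot m$. It is essential that $Y$ may have any small isotropy component, and
that $|U-U'|$ does not appear in the bound.

\begin{lemma}\label{lem:trans}
There are $C_0,\eta_0>0$ with the following property. Let $m,m'\in F$, and let
$Y,Y'\in\fn_H^-$ and $U,U'\in\fn_H^+$ have norms at most $\eta\le\eta_0$. Put
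$y=\exp(Y)\exp(U)m$ and $y'=\exp(Y')\exp(U')m'$. Then
\[
d(Y\cdot m,Y'\cdot m')\le C_0\bigl(\eta\,|Y-Y'|+d(y,y')\bigr).
\]
The same holds with $\fn_H^-$ and $\fn_H^+$ interchanged.
\end{lemma}

\begin{proof}
The map $(v^-,v^+)\mapsto\exp(s(v^-))\exp(s(v^+))m$, where $v^\pm\in V_m^\pm$, is
the identity on $F$ and has invertible differential along $F$. So it is a
diffeomorphism from a neighborhood of the zero section onto a neighborhood of $F$.
On the latter define a smooth map with values in $\mathfrak s\times\fn_H^-$ by
\[
\Gamma\bigl(\exp(s(v^-))\exp(s(v^+))m\bigr)=(m,s(v^-)).
\]
Its differential at $m\in F$ sends $Z\cdot m$ to $(0,p_mZ)$, for $Z\in\fn_H^-$.

By the inverse function theorem in $N_H^+$, for small $U\in\fn_H^+$ we can write
$\exp U=\exp U_1\exp U_2$ with $U_1$ small and in the image of $p_m$, and
$U_2\in\ker p_m$. This is uniform in $m$, since $K_H$ is transitive on $F$. As
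$\exp U_2$ fixes $m$, we get $\Gamma(\exp(U)m)=(m,0)$.

If $\eta_0$ is small, the map $f(Z)=\Gamma(\exp(-Z)y)$ is defined on the ball
$|Z|\le\eta$ of $\fn_H^-$. By the previous paragraph, and because $\Gamma$ is
Lipschitz near $F$,
\[
f(Y)=(m,0),\qquad |f(Y')-(m',0)|\le Cd(y,y').
\]
The differential of $f$ at $Z$ depends smoothly on $(y,Z)$, and would be
$(0,-p_m)$ for $(y,Z)=(m,0)$. Since $d(y,m)\le C\eta$, it is within $C\eta$ of
$(0,-p_m)$ on the whole ball. The mean value inequality now gives
\[
d(m,m')+|p_m(Y-Y')|\le C\bigl(\eta|Y-Y'|+d(y,y')\bigr).
\]
Finally $|(p_m-p_{m'})Y'|\le Cd(m,m')$, and the estimate follows. The argument is
symmetric in the two signs.
\end{proof}

\section{Equivariant lifts of normal vectors}

Write $\cM=\cM_\Theta^w$. Its stable, unstable and normal bundles are
\[
\cS=Q_\phi\times_{Z_H}V^-,\qquad \cU=Q_\phi\times_{Z_H}V^+,\qquad
\cV=\cS\oplus\cU .
\]
They are vector bundles over $\cM$, which we identify with the zero section. We
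write $v=v^-+v^+$ for the components of $v\in\cV$. The derivative of $\phi_t$
along the fibers is the linear flow $\Phi_t(q\cdot v)=\phi_t(q)\cdot v$. When a
conformal reduction exists, these are the bundles and the flow of \cite{pss}.

We have $\Phi_t(Y\cdot m)=\phi_tY\cdot\phi_tm$ and $|Y\cdot m|\le|Y|$ for
$Y\in\cN^\pm$. So Lemma \ref{lem:contract} gives
\begin{equation}\label{eq:hyp}
|\Phi_tv^-|\le ce^{-\lambda t}|v^-|,\qquad
|\Phi_{-t}v^+|\le ce^{-\lambda t}|v^+|\qquad(t\ge0).
\end{equation}
In frames taken from $R_\phi$, the map $\phi_t$ acts between two fibers as an
element $z\in Z_H$. For $|t|\le1$ these elements stay in a compact set. So the
norm of $\Ad(z)$ and the Lipschitz constant of $z$ on $\F_\Theta$ grow at most
exponentially in $|t|$. Since $s(zv)=p_{zm}\Ad(z)s(v)$, there is $\kappa>0$ such
that
\begin{equation}\label{eq:lip}
d(\phi_t\xi,\phi_t\xi')\le Ce^{\kappa|t|}d(\xi,\xi'),\qquad
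d(\Phi_tv,\Phi_tv')\le Ce^{\kappa|t|}d(v,v')
\end{equation}
for all $t$. Here $v,v'$ range over a bounded subset of $\cS$, $\cU$ or $\cV$, on
which $C$ depends.

Fix $L\ge\max\{2,c\}$ that bounds the norms of $\Phi_t$ on $\cS$ and $\cU$ for
$|t|\le1$. Put $\gamma=\lambda/(\lambda+2\kappa)$. A minimum is at most a weighted
geometric mean, so
\begin{equation}\label{eq:interp}
\min\{e^{-\lambda n},\,e^{2\kappa n}\Delta\}\le\Delta^\gamma\qquad(n,\Delta\ge0).
\end{equation}

For $v,v'\in\cS$ of norm at most $1$, let $n(v,v')$ be the least integer $n\ge0$
with $\max\{|\Phi_{-n}v|,|\Phi_{-n}v'|\}\ge1$. At that time the maximum is at most
$L$. By (\ref{eq:hyp}) such an integer exists unless both vectors are zero, in
which case we put $n(v,v')=\infty$.

\begin{proposition}\label{prop:lift}
There is a continuous map $\sigma^-:\cS\to\cN^-$, covering the identity of $X$ and
vanishing on $\cM$, with the following properties.
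\begin{itemize}
\item[i)] $\sigma^-(v)\cdot m=v$ for $v\in\cS_m$, and
$\sigma^-\circ\Phi_t=\phi_t\circ\sigma^-$.
\item[ii)] There is $C_1$ such that $|\sigma^-(v)|\le C_1$ if $|v|\le L$, and
\[
|\sigma^-(v)-\sigma^-(v')|\le C_1d(v,v')\qquad\mbox{if }1\le\max\{|v|,|v'|\}\le L.
\]
\item[iii)] If $|v|,|v'|\le1$, then $|\sigma^-(v)-\sigma^-(v')|$ is bounded both
by $Ce^{-\lambda n(v,v')}$ and by $Cd(v,v')^\gamma$.
\end{itemize}
There is a map $\sigma^+:\cU\to\cN^+$ with the same properties for the reversed
flow.
\end{proposition}

\begin{proof}
Through $R_\phi$ the linear lift defines a map $s:\cS\to\cN^-$. Choose a Lipschitz
function $\beta\ge0$ with compact support in $(0,\infty)$ and equal to $1$ on
$[L^{-1},L^2]$. For $v\ne0$ put
\[
a(v)=\int_\T\beta(|\Phi_tv|)\,dt,\qquad
\sigma^-(v)=\frac1{a(v)}\int_\T\beta(|\Phi_tv|)\,\phi_{-t}\bigl(s(\Phi_tv)\bigr)\,dt .
\]
The second integral is taken in one fiber of $\cN^-$. If $n$ is the last integer
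with $|\Phi_nv|\ge1$, then $\beta(|\Phi_tv|)=1$ for $n\le t\le n+1$. Hence
$a(v)\ge1$.

When $v$ ranges over a compact subset of $\cS\setminus\cM$, (\ref{eq:hyp}) shows
that the integrands vanish outside a fixed bounded set of times. So $\sigma^-$ is
continuous on $\cS\setminus\cM$. By (\ref{eq:lip}) it is uniformly Lipschitz along
the fibers on the set $\{1/2\le|v|\le L\}$.

For $v\in\cS_m$ and every $t$ we have
\[
\phi_{-t}(s(\Phi_tv))\cdot m=\Phi_{-t}\bigl(s(\Phi_tv)\cdot\phi_tm\bigr)=v .
\]
Averaging gives the first identity of (i). The second follows from the translation
invariance of $dt$.

If $0<|v|\le1$ and $n=n(v,v)$, then $\sigma^-(v)=\phi_n\sigma^-(\Phi_{-n}v)$ with
$1\le|\Phi_{-n}v|\le L$. By Lemma \ref{lem:contract}, $\sigma^-$ is therefore
bounded on $\{|v|\le L\}$. The Lipschitz estimate in (ii) is already proved when
both norms are at least $1/2$. Otherwise $d(v,v')\ge1/2$, and it follows from
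boundedness.

For (iii) we may assume that $n=n(v,v')$ is finite. Then
\[
|\sigma^-(v)-\sigma^-(v')|\le
ce^{-\lambda n}\,|\sigma^-(\Phi_{-n}v)-\sigma^-(\Phi_{-n}v')| .
\]
By (ii) and (\ref{eq:lip}) this is at most
$C\min\{e^{-\lambda n},e^{\kappa n}d(v,v')\}$, and (\ref{eq:interp}) applies.
Taking for $v'$ the zero vector at the base point of $v$ gives
$|\sigma^-(v)|\le C|v|^\gamma$. So $\sigma^-$ is continuous along $\cM$ as well.
\end{proof}

\section{Linearization of the flow}

Take the same $C_1$ for $\sigma^-$ and $\sigma^+$. Fix $0<\delta\le1$ with
$\delta C_1\le\eta_0$ and $\delta C_0C_1^2\le1/2$, and define
\begin{equation}\label{eq:psi0}
\Psi_0:\cV\to\E_\Theta,\qquad
\Psi_0(v)=\exp\bigl(\delta\sigma^-(v^-)\bigr)\exp\bigl(\delta\sigma^+(v^+)\bigr)m,
\qquad v\in\cV_m .
\end{equation}
This map is continuous, covers the identity of $X$ and is the identity on $\cM$.
By (\ref{eq:action}) and Proposition \ref{prop:lift} (i),
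\[
\Psi_0\circ\Phi_t=\phi_t\circ\Psi_0 .
\]
Let $B(\rho)=\{v\in\cV:|v^-|<\rho,\ |v^+|<\rho\}$.

\begin{proposition}\label{prop:local}
For $v,v'\in B(1)$ over the same point of $X$,
\[
d(\Psi_0v,\Psi_0v')\le Cd(v,v')^\gamma,\qquad
d(v,v')\le Cd(\Psi_0v,\Psi_0v')^{\gamma^3}.
\]
The restriction of $\Psi_0$ to $B(1)$ is an open embedding.
\end{proposition}

\begin{proof}
The first inequality follows from Proposition \ref{prop:lift} (iii). For the
second put $\Delta=d(\Psi_0v,\Psi_0v')$, which is at most the diameter of
$\F_\Theta$. We first show that
\begin{equation}\label{eq:minus}
d(v^-,v'^-)\le C\Delta^\gamma .
\end{equation}
If $u,u'\in\cV$ have components of norm at most $L$, we can apply Lemma
\ref{lem:trans} to the points $\Psi_0u$ and $\Psi_0u'$, with $\eta=\delta C_1$.
Its left hand side is $d(\delta u^-,\delta u'^-)\ge\delta\,d(u^-,u'^-)$. Thus
\begin{equation}\label{eq:key}
\delta\,d(u^-,u'^-)\le
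C_0C_1\delta^2\,|\sigma^-(u^-)-\sigma^-(u'^-)|+C_0\,d(\Psi_0u,\Psi_0u').
\end{equation}
Let $n=n(v^-,v'^-)$. Taking $u=v$ and $u'=v'$, Proposition \ref{prop:lift} (iii)
gives
\begin{equation}\label{eq:first}
d(v^-,v'^-)\le C(e^{-\lambda n}+\Delta).
\end{equation}
This proves (\ref{eq:minus}) if $n=\infty$. If $n$ is finite, take also
$u=\Phi_{-n}v$ and $u'=\Phi_{-n}v'$. Their unstable components have norm at most
$c\le L$, and Proposition \ref{prop:lift} (ii) applies to their stable components.
By the choice of $\delta$, the first term on the right of (\ref{eq:key}) is then
at most half of the left hand side. Hence
$d(u^-,u'^-)\le Cd(\Psi_0u,\Psi_0u')$. Using (\ref{eq:lip}) twice we obtain
\begin{equation}\label{eq:second}
d(v^-,v'^-)\le Ce^{2\kappa n}\Delta .
\end{equation}
Now (\ref{eq:minus}) follows from (\ref{eq:first}), (\ref{eq:second}) and
(\ref{eq:interp}).

Next, $\Psi_0(v^+)=\exp(-\delta\sigma^-(v^-))\Psi_0(v)$. So (\ref{eq:minus}) and
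Proposition \ref{prop:lift} (iii) give
\[
d(\Psi_0v^+,\Psi_0v'^+)\le
C\bigl(\Delta+|\sigma^-(v^-)-\sigma^-(v'^-)|\bigr)\le C\Delta^{\gamma^2}.
\]
On $\cU$, formula (\ref{eq:psi0}) has a single exponential factor. We can
therefore repeat the proof of (\ref{eq:minus}) for the pair $v^+,v'^+$ and the
reversed flow, using Lemma \ref{lem:trans} with the signs interchanged and
$U=U'=0$. The result is
\[
d(v^+,v'^+)\le Cd(\Psi_0v^+,\Psi_0v'^+)^\gamma\le C\Delta^{\gamma^3}.
\]
This proves the second inequality. In particular $\Psi_0$ is injective on $B(1)$.

It remains to see that it is open there. The typical fibers of $\cV\to X$ and
$\E_\Theta\to X$ are manifolds of the same dimension. In local trivializations
write $\Psi_0(x,v)=(x,\psi_x(v))$. Let $(x_0,v_0)\in B(1)$, and let $D$ be an
arbitrarily small closed coordinate ball centered at $v_0$. Being injective,
$\psi_{x_0}|_D$ has degree $\pm1$ over $y_0=\psi_{x_0}(v_0)$. The degree of
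$\psi_x|_D$ over $y$ is the same for $(x,y)$ near $(x_0,y_0)$. So $y\in\psi_x(D)$
for all these $(x,y)$.
\end{proof}

A rescaling that is constant along orbits turns this local conjugation into a
global one.

\begin{theorem}\label{thm:lin}
Let $\cM=\cM_\Theta^w$ be any Morse component of any flag bundle, in discrete or
continuous time. There is a homeomorphism $\Psi$ of $\cV$ onto an invariant open
neighborhood of $\cM$ with the following properties.
\begin{itemize}
\item[i)] $\Psi$ covers the identity of $X$, is the identity on $\cM$, and
$\Psi\circ\Phi_t=\phi_t\circ\Psi$ for all $t\in\T$.
\item[ii)] $\Psi$ and $\Psi^{-1}$ are H\"older along the fibers, with exponent
$\gamma^4$.
\item[iii)] $\Psi(\cS)=\st(\cM)$ and $\Psi(\cU)=\un(\cM)$. If $m\in\cM$ lies over
$x\in X$, then $\Psi(\cS_m)=\exp(\cN^-_x)m$ and $\Psi(\cU_m)=\exp(\cN_x^+)m$.
\end{itemize}
\end{theorem}

\begin{proof}
Define
\[
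r(v)=\sup_{t\in\T}\,\min\{|\Phi_tv^-|,|\Phi_tv^+|\}.
\]
This function is $\Phi_t$-invariant and positively homogeneous of degree one. Let
$r_T$ be the same supremum taken over $|t|\le T$. On bounded sets,
(\ref{eq:hyp}) gives $0\le r-r_T\le Ce^{-\lambda T}$. So $r$ is finite and
continuous, and by (\ref{eq:lip})
\[
|r(v)-r(v')|\le C\bigl(e^{-\lambda T}+e^{\kappa T}d(v,v')\bigr)\qquad(T\ge0).
\]
For $0<d(v,v')\le1$ choose $T$ with $e^{-\lambda T}=d(v,v')^\gamma$. This shows
that $r$ is H\"older along the fibers with exponent $\gamma$.

If $r(v)<\varepsilon$, then the orbit of $v$ meets $B(L\varepsilon)$. This is
clear if $v^-$ or $v^+$ is zero. Otherwise there is an integer $n$ with
$|\Phi_nv^-|\ge|\Phi_nv^+|$ and $|\Phi_{n+1}v^-|\le|\Phi_{n+1}v^+|$. Then
$|\Phi_nv^+|<\varepsilon$ and $|\Phi_nv^-|\le L|\Phi_{n+1}v^-|<L\varepsilon$.

By Proposition \ref{prop:local}, $\Psi_0(B(1/L))$ is a neighborhood of $\cM$. It
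contains a neighborhood $O$ without return. Choose $0<\varepsilon\le L^{-2}$ with
$\Psi_0(B(L\varepsilon))\subset O$. By equivariance, Proposition \ref{prop:local}
and (\ref{eq:lip}), the restriction of $\Psi_0$ to $\{r<\varepsilon\}$ is a local
homeomorphism. It and its local inverses are H\"older along the fibers with
exponent $\gamma^3$.

We claim that this restriction is injective. Suppose that $\Psi_0(v)=\Psi_0(v')$
with $r(v),r(v')<\varepsilon$. After applying the flow, and exchanging $v$ and
$v'$ if necessary, we have $v\in B(L\varepsilon)$ and
$\Phi_\tau v'\in B(L\varepsilon)$ for some $\tau\ge0$. The orbit segment
$\Psi_0(\Phi_tv)$, $0\le t\le\tau$, has both ends in $O$, so it lies in
$\Psi_0(B(1/L))$. Suppose that $\Phi_tv\in B(1/L)$ and
$t\le t'\le\min\{t+1,\tau\}$. Then $\Phi_{t'}v\in B(1)$, and injectivity on $B(1)$
forces $\Phi_{t'}v\in B(1/L)$. By induction $\Phi_\tau v\in B(1/L)$. Injectivity
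on $B(1)$ now gives $\Phi_\tau v=\Phi_\tau v'$, which proves the claim.

The map $v\mapsto\varepsilon v/(1+r(v))$ is a homeomorphism of $\cV$ onto
$\{r<\varepsilon\}$, with inverse $u\mapsto u/(\varepsilon-r(u))$. Both maps
commute with $\Phi_t$ and are H\"older along the fibers with exponent $\gamma$. So
\[
\Psi(v)=\Psi_0\left(\frac{\varepsilon v}{1+r(v)}\right)
\]
is an open embedding that satisfies (i) and (ii).

By (\ref{eq:hyp}), $\Psi(\cS)\subset\st(\cM)$. Conversely, the forward orbit of
$\xi\in\st(\cM)$ eventually stays in $\Psi(B(1))$. So $\xi=\Psi(v)$, where $v$ has
bounded forward orbit, and (\ref{eq:hyp}) gives $v^+=0$. The inclusion
$\Psi(\cS_m)\subset\exp(\cN_x^-)m$ is clear from (\ref{eq:psi0}). By
(\ref{eq:action}) and Lemma \ref{lem:contract}, a point of $\exp(\cN_x^-)m$ lies
in $\st(\cM)$, and hence in some $\Psi(\cS_{m'})\subset\exp(\cN_x^-)m'$. Different
fixed points lie in different $N_H^-$-orbits, so $m'=m$. The statements about
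$\cU$ are proved in the same way.
\end{proof}

\begin{remark}
Item (iii) recovers the description of the stable sets in \cite{pss}, Theorem 5.3.
It adds that the flow on each of them is always conjugate to a linear one.
\end{remark}

\section{Conley indices and the Morse equation}

With the linearization at hand, the index is computed from a box in $\cV$, as in
Section 7 of \cite{pss}. We write $\cU_\Theta^w$ for the unstable bundle of
$\cM_\Theta^w$. Its rank is
\[
n_w=\sum\{\dim\mathfrak g_\alpha:\alpha(H)>0,\ \alpha(wH_\Theta)<0\}.
\]

\begin{theorem}\label{thm:index}
For every $\Theta$ and $w$, the Conley index of $\cM_\Theta^w$ in continuous time
is the pointed homotopy type of the Thom space $T(\cU_\Theta^w)$. In discrete time,
with $X$ metrizable, it is the class of the homeomorphism of $T(\cU_\Theta^w)$
induced by $\Phi_1$.
\end{theorem}

\begin{proof}
By (\ref{eq:hyp}), the formulas
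$\|v^\pm\|=\int_{t\ge0}e^{\lambda t/2}|\Phi_{\mp t}v^\pm|\,dt$ define continuous
norms on $\cU$ and $\cS$. For $t\ge0$ they satisfy
\[
\|\Phi_tv^-\|\le e^{-\lambda t/2}\|v^-\|,\qquad
\|\Phi_tv^+\|\ge e^{\lambda t/2}\|v^+\| .
\]
Take $\rho>1$ larger than the norm of $\Phi_1$ on $(\cU,\|\cdot\|)$, and put
\[
N_1=\Psi\{\|v^-\|\le1,\ \|v^+\|\le\rho\},\qquad
N_0=\Psi\{\|v^-\|\le1,\ 1\le\|v^+\|\le\rho\}.
\]
By Theorem \ref{thm:lin}, $\cl(N_1\setminus N_0)=\Psi\{\|v^\pm\|\le1\}$ is a
neighborhood of $\cM$. The inequalities above show that it isolates $\cM$, that
$N_0$ is positively invariant in $N_1$, and that orbits leave $N_1$ only through
$N_0$. They also show that $\phi_1$ maps $\cl(N_1\setminus N_0)$ into the interior
of $N_1$, and maps $N_0$ off $\cl(N_1\setminus N_0)$. So $(N_1,N_0)$ is an index
pair, and in discrete time a filtration pair.

Define $j:T(\cU)\to N_1/N_0$ by $j(v)=[\Psi(v)]$ for $\|v\|<1$, sending all other
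points to the base point. Shrinking $v^-$ to zero is a deformation retraction of
$N_1/N_0$ onto the image of $j$. This image is the disk bundle of $\cU$ modulo its
sphere bundle, and $j$ is the usual collapse onto it. So $j$ is a pointed homotopy
equivalence. Since $\Phi_1$ expands the norm on $\cU$, the map $j$ intertwines
$\Phi_1$ with the map induced by $\phi_1$ on $N_1/N_0$.
\end{proof}

For both time sets, the cohomological index with coefficients in a commutative
ring $\Lambda$ is thus
$CH^*(\cM_\Theta^w;\Lambda)=\widetilde H^*(T(\cU_\Theta^w);\Lambda)$. In discrete
time over a nonmetrizable base we take this as its definition.

\begin{corollary}\label{cor:index}
\begin{itemize}
\item[i)] $CH^{*+n_w}(\cM_\Theta^w;\Lambda)\simeq H^*(\cM_\Theta^w;\Lambda_w)$,
where $\Lambda_w$ is $\Lambda$ twisted by the orientations of $\cU_\Theta^w$.
There is no twist if $\Lambda=\Z_2$ or if $\cU_\Theta^w$ is orientable.
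\item[ii)] In continuous time and for every $\Theta$, the index of the attractor
$\cM_\Theta^1$ is the homotopy type of $\cM_\Theta^1$ with a disjoint base point.
\item[iii)] In continuous time and for contractible $X$, the index of
$\cM_\Theta^w$ is the homotopy type of the Thom space of
$V^+\to\fix_\Theta(H,w)$.
\end{itemize}
\end{corollary}

\begin{proof}
Item (i) is the Thom isomorphism, and (ii) is the case $n_w=0$. In (iii) the
bundle $R_\phi$ is trivial. So $\cU=X\times V^+$, and contracting $X$ gives
$T(\cU)\simeq T(V^+)$.
\end{proof}

The Morse equation of \cite{cz} says that the Poincar\'e polynomials of the indices
add up to $P(t,\E_\Theta)+(1+t)R(t)$. The remainder $R(t)$ records the connecting
homomorphisms of the filtration (\ref{eq:filtration}). To show that they vanish we
use the closure of the graph of the projection $\un(\cM)\to\cM$. This device is
borrowed from the motivic decompositions of projective homogeneous varieties; see
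\cite{cgm} and \cite{brosnan}.

\begin{theorem}\label{thm:morse}
Suppose that the cellular coboundary of the Bruhat decomposition of $\F_\Theta$
vanishes with coefficients in $\Lambda$. This holds for $\Lambda=\Z_2$ and every
$G$, and for every $\Lambda$ if $G$ is complex. Then, for every flow, the
connecting homomorphisms of the pairs $(E_i,E_{i-1})$ vanish and
\begin{equation}\label{eq:split}
H^*(\E_\Theta;\Lambda)\simeq
\bigoplus_{w\in\cW_H\backslash\cW/\cW_\Theta}CH^*(\cM_\Theta^w;\Lambda).
\end{equation}
Conversely, if $\Lambda$ is a field and (\ref{eq:split}) holds for all flows on
principal $G$-bundles, then the cellular coboundary of $\F_\Theta$ vanishes over
$\Lambda$.
\end{theorem}

\begin{proof}
The hypothesis holds over $\Z_2$ because the incidence numbers are even. It holds
for complex $G$ because the cells have even dimension.

Let $\cM_i=\cM=\cM_\Theta^w$ and $n=n_w$. By (\ref{eq:filtration}) and Theorem
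\ref{thm:lin}, $E_i\setminus E_{i-1}$ is homeomorphic to $\cU$. So
$H^*(E_i,E_{i-1})\simeq CH^*(\cM)$. It suffices to show that
$H^*(E_i,E_{i-1})\to H^*(E_i)$ has a left inverse. Indeed, the exact sequence of
the pair then breaks into split short exact sequences, and (\ref{eq:split})
follows by induction on $i$.

Multiplying $w$ on the left by an element of $\cW_H$, we may assume that
$\alpha(wH_\Theta)\ge0$ for all positive roots with $\alpha(H)=0$. These root
spaces then lie in the isotropy algebra of $wb_\Theta$. Hence
$e=N_H^+wb_\Theta$ equals the Bruhat cell $N^+wb_\Theta$. Its closure $S$ is a
subcomplex of dimension $n$ whose only $n$-cell is $e$. By the hypothesis,
\begin{equation}\label{eq:cell}
H^n(S,S\setminus e)\to H^n(S)\mbox{ is an isomorphism.}
\end{equation}
Also, $H^b(S)=0$ for $b>n$, and $H^b(S,S\setminus e)=0$ for $b\neq n$.

Consider the compact set
\[
\cC=\{(q\cdot wb_\Theta,\,q\cdot y):q\in R_\phi,\ y\in S\}\subset\cM\times\E_\Theta
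\]
and its projections $p$ and $f$ to the two factors. By Theorem \ref{thm:lin}
(iii), the fiber of $p$ over $m=q\cdot wb_\Theta$ is
$q\cdot S=\cl\,\Psi(\cU_m)$. In particular $f(\cC)\subset E_i$. Put
$\cC'=f^{-1}(E_{i-1})$. Since $\Psi(\cU_m)$ is closed in $\un(\cM)$, the fiber of
$\cC'$ over $m$ is $q\cdot(S\setminus e)$. Thus $\cC\setminus\cC'$ is the graph of
the continuous projection $\un(\cM)\to\cM$, and $f$ maps it homeomorphically onto
$E_i\setminus E_{i-1}$. So $f^*:H^*(E_i,E_{i-1})\to H^*(\cC,\cC')$ is an
isomorphism. It is therefore enough to find a left inverse of
$H^*(\cC,\cC')\to H^*(\cC)$.

Compare the Leray spectral sequences of $p$ for $(\cC,\cC')$ and for $\cC$
(\cite{bredon}, Chapter IV). As $p$ is proper, the stalks of their coefficient
sheaves $\mathcal H^b_{\rm rel}$ and $\mathcal H^b$ are $H^b(S,S\setminus e)$ and
$H^b(S)$. Both sequences vanish above the row $b=n$. The edge homomorphisms to
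this row give a commutative square
\[
\begin{array}{ccc}
H^j(\cC,\cC')&\longrightarrow&H^j(\cC)\\
\downarrow&&\downarrow\\
H^{j-n}(\cM;\mathcal H^n_{\rm rel})&\longrightarrow&H^{j-n}(\cM;\mathcal H^n).
\end{array}
\]
The left arrow is an isomorphism, because the first sequence has only one row. The
bottom arrow is an isomorphism by (\ref{eq:cell}). Hence the top arrow has a left
inverse.

For the converse, let $X$ be a point and $\phi_t=\exp(tH)$ with $H$ regular. The
dimension of the right hand side of (\ref{eq:split}) is then the number of Bruhat
cells. This is the dimension of $H^*(\F_\Theta;\Lambda)$ only if the coboundary is
zero.
\end{proof}

Together with Corollary \ref{cor:index} (i), this gives the Morse equation without
remainder.

\begin{corollary}
Take coefficients in $\Z_2$, and suppose that the Betti numbers of $\E_\Theta$ are
finite. Then
\[
P(t,\E_\Theta)=\sum_{w\in\cW_H\backslash\cW/\cW_\Theta}t^{n_w}P(t,\cM_\Theta^w).
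\]
\end{corollary}

\section{Examples}

One family of flows shows the limits of Theorem \ref{thm:lin}. We describe it in
discrete time; its suspension gives examples in continuous time.

Let $G=\mathrm{Sl}(4,\R)$ and $\R^4=W_1\oplus W_2$, where
$W_1=\langle e_1,e_2\rangle$ and $W_2=\langle e_3,e_4\rangle$. For $\mu>4$ put
\[
A_0=\begin{pmatrix}2&0\\0&\mu\end{pmatrix},\qquad
A_1=\begin{pmatrix}\mu&0\\0&2\end{pmatrix},\qquad
A_2=\begin{pmatrix}4&1\\0&4\end{pmatrix}.
\]
Let $g_i\in G$ be the positive multiple of $A_i\oplus I$ with determinant one. Let
$X=\{0,1,2\}^\Z$ with the shift $\tau$, and define $\phi$ on $X\times G$ by
$\phi_1(x,g)=(\tau x,g_{x_0}g)$.

Since $\|A_i^{-1}\|\le1/2$, the subbundles $X\times W_1$ and $X\times W_2$ are
exponentially separated. No finer splitting is exponentially separated, because
the eigenvalues of $g_2$ have only two moduli. By Selgrade's theorem
(\cite{selgrade}, see also \cite{ck}), these two subbundles give the finest Morse
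decomposition of the projective bundle. So we can take
$H=\mathrm{diag}(1,1,-1,-1)$ and $Q_\phi=X\times Z_H$. The same holds for the
iteration of $g_2$ over a point.

In the Grassmannian of planes let $F=\mathbb P(W_1)\times\mathbb P(W_2)$ be the
set of sums of a line of $W_1$ and a line of $W_2$. Then $\cM=X\times F$ is a
Morse component. We will use the planes
\[
\xi(a,b,z)=\langle e_1+ae_4,\ e_3+be_2+ze_4\rangle ,
\]
which lie in $F$ when $a=b=0$. If
$A=\left(\begin{smallmatrix}\alpha_1&\nu\\0&\alpha_2\end{smallmatrix}\right)$,
then
\begin{equation}\label{eq:planes}
(A\oplus I)\,\xi(a,b,z)=\xi\bigl(a/\alpha_1,\ \alpha_2b,\ z-ab\,\nu/\alpha_1\bigr).
\end{equation}

We first answer the two questions of \cite{ps}. The first answer is to be expected
from the spectral criterion of \cite{dk2}.

\begin{proposition}\label{prop:no}
\begin{itemize}
\item[i)] The attractor component of $\phi$ in the maximal flag bundle is not
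normally hyperbolic: at one of its fixed points a tangent direction is contracted
faster than a normal direction.
\item[ii)] No $Z_H$-equivariant map from $V^-\oplus V^+$ to the Grassmannian
restricts to a homeomorphism between open neighborhoods of the zero section and
of $F$.
\end{itemize}
\end{proposition}

\begin{proof}
The attractor consists of the flags whose plane is $W_1$. The standard flag over
the constant sequence $1$ is a fixed point. The derivative along the fiber has
there the tangent eigenvalues $2/\mu$ and $1$, and the normal eigenvalues $1/\mu$
and $1/2$. Since $2/\mu<1/2$, this proves (i).

Suppose that $\psi$ is a map as in (ii). For small $a,b\ne0$ we have
$\xi(a,b,0)=\psi(v)$, with $v$ in an open set on which $\psi$ is injective. This
plane is the graph of an isomorphism $J:W_1\to W_2$. So it is fixed by the
connected subgroup $\{g\oplus JgJ^{-1}:g\in\mathrm{Sl}(2,\R)\}$ of $Z_H$. By
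injectivity, the elements of this group near the identity fix $v$. Hence the whole
group fixes $v$, and also its base point in $F$. But it fixes no line of $W_1$.
\end{proof}

By a \emph{local linearization} we mean a homeomorphism $\psi$ from an open
neighborhood of the zero section of $\cV$ onto an open neighborhood of $\cM$ that
covers the identity of $X$, maps the zero section onto $\cM$, and satisfies
$\psi\circ\Phi_1=\phi_1\circ\psi$ where both sides are defined. The term $ab$ in
(\ref{eq:planes}) is a resonance of the kind used by Hartman \cite{hartman}, and
it limits the regularity of $\psi$.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[i)] If a local linearization of $\phi$ around $X\times F$ and its inverse
are H\"older along the fibers with exponent $\theta$, then
$\theta^2\le\log4/\log(2\mu)$. This bound tends to $0$ as $\mu\to\infty$.
\item[ii)] The iteration of $g_2$ has no bi-Lipschitz local linearization around
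$F$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\psi$ be as in (i), and let $p:\cV\to\cM$ be the projection onto the zero
section. Then $\psi\circ p\circ\psi^{-1}$ is a retraction onto $\cM$ that commutes
with $\phi_1$ near $\cM$. Let $\ell$ be its component in $\mathbb P(W_2)$. It is
H\"older along the fibers with exponent $\theta^2$. The $g_i$ act trivially on
$\mathbb P(W_2)$, so $\ell\circ\phi_1=\ell$ on a neighborhood of $\cM$. Choose
$0<\varepsilon<1$ so that this neighborhood contains the compact set
\[
D=X\times\{\xi(a,b,z):|a|,|b|,|z|\le\varepsilon\}.
\]
By (\ref{eq:planes}), the forward orbit of $(x,\xi(a,0,z))\in D$ stays in $D$ and
approaches $X\times\{\xi(0,0,z)\}$. So does the backward orbit of
$(x,\xi(0,b,z))\in D$. By continuity,
\[
\ell(x,\xi(a,0,z))=\ell(x,\xi(0,b,z))=\langle e_3+ze_4\rangle .
\]
Suppose that an orbit segment in $D$ goes from the plane
$\xi(\varepsilon,\varepsilon',0)$ to the plane $\xi(\varepsilon',\varepsilon,-z)$.
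The map $\ell$ takes the same value at both ends. Comparing the ends with
$\xi(\varepsilon,0,0)$ and $\xi(0,\varepsilon,-z)$, in their respective fibers, we
get
\begin{equation}\label{eq:drift}
|z|\le C(\varepsilon')^{\theta^2},
\end{equation}
with $C$ independent of the segment.

Apply $g_0$ $n$ times, then $g_2$ once, and then $g_1$ $n$ times. By
(\ref{eq:planes}) this gives such a segment, with
\[
\varepsilon'=\tfrac14\,\varepsilon\,(2\mu)^{-n},\qquad
z=\tfrac1{16}\,\varepsilon^2\,4^{-n}.
\]
Letting $n\to\infty$ in (\ref{eq:drift}) proves (i).

In (ii) the same argument gives (\ref{eq:drift}) with $\theta=1$. Applying $g_2$
$n$ times gives a segment with $\varepsilon'=\varepsilon4^{-n}$ and
$z=n\varepsilon^24^{-n-1}$. This contradicts (\ref{eq:drift}) for large $n$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{ps}, the linearization of a translation that is
deduced from \cite{pugh} is described as differentiable. The theorem of
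\cite{pugh} provides a homeomorphism, and item (ii) shows that it cannot in
general be chosen to be a diffeomorphism.
\end{remark}

\end{document}
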